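\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathcal F}}
\def\E{{\mathcal E}}

\title[Shears and the parallelogram law]{Zygmund vector fields, shears and the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof of \v Sari\'c's characterization of Zygmund
vector fields on the circle by their infinitesimal shears on the Farey
tesselation. A shear is read as the error in the parallelogram law for a
homogeneous function on the plane. The proof is elementary and gives explicit
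constants.
\end{abstract}

\maketitle

\section{Introduction}

Zygmund vector fields on the circle $\hat\R=\R\cup\{\infty\}$ are the
infinitesimal quasisymmetric maps (see \cite{Re}, \cite{GS}). Those which
vanish at $0$, $1$ and $\infty$ are called \emph{normalized}, and they form the
tangent space to the universal Teichm\"uller space at its basepoint. This space
carries the Zygmund norm $\|\cdot\|_Z$ and the equivalent, M\"obius invariant,
cross-ratio norm $\|\cdot\|_{cr}$ (see \cite{GL} and Section 2).

Let $\F$ be the set of edges of the Farey tesselation. Each edge is a diagonal
of an ideal quadrilateral made of two Farey triangles. A vector field $V$ moves
the four vertices, and the rate of change of the logarithm of their cross-ratio
is the \emph{infinitesimal shear} $\dot s(e)$ of $V$ on the edge $e$. The edges
ending at a vertex $p\in\hat\Q$, listed consecutively, form the \emph{fan}
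$\F_p=\{e_n^p\}_{n\in\Z}$. For any function $\dot s:\F\to\R$ put
$$
\|\dot s\|=\sup_{p\in\hat\Q,\ m\in\Z,\ k\geq 1}\
\Big|\sum_{|j|<k}\Big(1-\frac{|j|}{k}\Big)\dot s(e^p_{m+j})\Big|.
$$
We reprove the following theorem of \v Sari\'c \cite[Theorem 2]{Sa}, where the
index $k$ is shifted by one. The numerical constant is new (see Theorem
\ref{thm:main}).

\medskip
\noindent{\bf Theorem 1.} {\it A function $\dot s:\F\to\R$ is the
infinitesimal shear function of a Zygmund vector field if and only if
$\|\dot s\|<\infty$. In that case there is exactly one normalized such field
$V$, and
$$
\|\dot s\|\leq\|V\|_{cr}\leq 10\,\|\dot s\|.
$$}

In \cite{Sa}, necessity is obtained by differentiating the characterization of
quasisymmetric maps from \cite{Sa1}. For sufficiency, $V$ is constructed as a
series over all fans, and the Zygmund bound is proved by contradiction. That
argument passes to limits of M\"obius images of the tesselation, and treats
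separately the case of a limiting triangulation and that of a limiting
foliation. The later proof of the quasisymmetric theorem in \cite{Sa2} also
uses normal families and these two cases. We know of no other proof of
Theorem~1.

The proof below needs no series, no compactness argument and no quasiconformal
theory. We replace $V$ by $F(p,q)=q^2V(p/q)$ and consider
$$
D_F(u,v)=F(u+v)+F(u-v)-2F(u)-2F(v).
$$
Shears are the values of $D_F$ on bases of $\Z^2$, while the Zygmund property
says that $|D_F(u,v)|$ is at most a constant times the area spanned by $u$ and
$v$. The new point is that, for each pair $u,v$, \emph{a single fan suffices}.
The shears outside the fan at $\infty$ change $F(p,q)$ by at most
$\frac12\|\dot s\|q^2$. Minkowski's theorem provides a basis of $\Z^2$ in which
this error is bounded by a multiple of the area.

Several ingredients are borrowed. The piecewise linear field of one fan comes
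from \cite{Sa}, and it is compared with the whole field in the degenerate case
there (see also \cite{Sa2}). The parallelogram law on the Farey tesselation is
the rule behind Conway's topograph, and the induction in Proposition
\ref{prop:climb} is a variant of his climbing lemma \cite{Co}. Proposition
\ref{prop:one} is a quantitative form of the known equivalence of the two norms
\cite{GL}, and the doubling argument for continuity is classical \cite{Zy}. We
prove all of these in the form needed. Apart from the description of the Farey
tesselation by bases of $\Z^2$, only Minkowski's theorem is quoted.

The proof of Theorem 1 occupies Sections 2--4. In \cite{Sa} the series over
fans also serves to compute Hilbert transforms and Fourier coefficients.
Section 5 is a supplement which recovers these expansions.

\section{Vector fields as homogeneous functions}

A \emph{continuous vector field} on $\hat\R$ is a continuous $V:\R\to\R$ for
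which $V(x)/x^2$ has a finite limit as $|x|\to\infty$. It vanishes at $\infty$
if this limit is zero. Adding a polynomial of degree at most two, that is, an
infinitesimal M\"obius map, makes $V$ normalized. Write
$\Delta_tV(x)=V(x+t)+V(x-t)-2V(x)$. A normalized $V$ is \emph{Zygmund} if
$$
\|V\|_Z=\sup_{x\in\R,\ t>0}\frac{|\Delta_tV(x)|}{t}<\infty ,
$$
and a general field is Zygmund if its normalization is. For the equivalent
definition by two charts see Remark \ref{rmk:charts}.

A real function $F$ on $\R^2$ or $\Q^2$ is \emph{homogeneous} if
$F(\lambda u)=\lambda^2F(u)$ for all scalars $\lambda$. The formulas
$$
\widetilde V(p,q)=q^2V(p/q),\qquad
\widetilde V(p,0)=p^2\lim_{|x|\to\infty}V(x)/x^2
$$
identify continuous vector fields with continuous homogeneous functions on
$\R^2$. Polynomials of degree at most two become quadratic forms, and pull-back
by $g\in SL_2(\R)$ becomes $F\mapsto F\circ g$.

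Let $u\wedge v$ denote the determinant of $u$ and $v$. For homogeneous $F$, the
quantity $D_F(u,v)$ is symmetric, even in each variable, and zero if
$u\wedge v=0$. Quadratic forms satisfy the parallelogram law, so adding one to
$F$ does not change $D_F$. For the same reason, if $P$ is a quadratic form, then
\begin{equation}\label{eq:major}
|F|\leq P\quad\Longrightarrow\quad |D_F(u,v)|\leq 4\big(P(u)+P(v)\big).
\end{equation}
If $F(1,0)=0$ and $V(x)=F(x,1)$, then
\begin{equation}\label{eq:second}
D_F\big((x,1),(t,0)\big)=\Delta_tV(x),\qquad |(x,1)\wedge(t,0)|=|t|.
\end{equation}

For a quadruple $Q=(a,b,c,d)$ in counterclockwise order, let $V[Q]$ be the
derivative of $\log\frac{(c-b)(d-a)}{(b-a)(d-c)}$ when the four points move
with velocity $V$. It is M\"obius invariant and vanishes on infinitesimal
M\"obius maps. If $Q_0=(-1,0,1,\infty)$ and $V$ vanishes at $\infty$, then
$V[Q_0]=\Delta_1V(0)$. Therefore, for every $V$ and every $g\in SL_2(\R)$,
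$$
V[gQ_0]=D_{\widetilde V}(u,v),\qquad\text{where } u=g(0,1),\ v=g(1,0).
$$
The quadruples $gQ_0$ are those of cross-ratio one, and the \emph{cross-ratio
norm} is the supremum of $|V[Q]|$ over them. Thus
\begin{equation}\label{eq:cr}
\|V\|_{cr}=\sup_{u\wedge v\neq0}\frac{|D_{\widetilde V}(u,v)|}{|u\wedge v|}.
\end{equation}
By \eqref{eq:second}, $\|V\|_Z\leq\|V\|_{cr}$ for normalized $V$.

Represent $p/q\in\hat\Q$ by the primitive vectors $\pm(p,q)$. Two vertices
$u,v$ are joined by an edge $e_{u,v}\in\F$ exactly when they form a basis of
$\Z^2$, and the two triangles on this edge have third vertices $u+v$ and $u-v$.
The Farey quadrilaterals are the $gQ_0$ with $g\in SL_2(\Z)$. Hence the
infinitesimal shear function of $V$ is given, with $F=\widetilde V$, by
\begin{equation}\label{eq:shear}
\dot s(e_{u,v})=D_F(u,v).
\end{equation}

\begin{lemma}\label{lem:dict}
For every $\dot s:\F\to\R$ there is a unique homogeneous $F$ on $\Q^2$ which
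satisfies \eqref{eq:shear} and vanishes at $(0,1)$, $(1,1)$ and $(1,0)$.
Moreover, $\|\dot s\|\leq C$ if and only if
\begin{equation}\label{eq:fan}
|D_F(u,kv)|\leq Ck\quad\text{for all bases $u,v$ of $\Z^2$ and integers $k\geq1$.}
\end{equation}
\end{lemma}

\begin{proof}
Start at the triangle $T_0$ with vertices $0,1,\infty$ and move outward in the
dual tree of the tesselation. Each edge crossed brings in one new vertex, and
\eqref{eq:shear} for that edge determines the value of $F$ there. This defines
$F$ on primitive vectors, and homogeneity extends it to $\Q^2$.

Given a basis $u,v$, the fan at $v$ consists of the edges $e_j=e_{u+jv,v}$. The
sequence $f(j)=F(u+jv)-j^2F(v)$ satisfies $\Delta_1f(j)=\dot s(e_j)$, so
$$
D_F(u,kv)=\Delta_kf(0)=\sum_{|j|<k}(k-|j|)\,\dot s(e_j).
$$
Every fan, with any of its edges as $e_0$, arises in this way.
\end{proof}

\section{The estimate for one fan}

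The next proposition applies both to a Zygmund field and to the piecewise
linear field of a single fan.

\begin{proposition}\label{prop:one}
Let $S=\R$ or $S=\Z$. Let $f:\R\to\R$ be continuous, and affine on each
component of $\R\setminus S$. Suppose that $|\Delta_tf(x)|\leq Ct$ for all
$x,t\in S$ with $t>0$. Then $f(x)=o(x^2)$ as $|x|\to\infty$, and
$\|f\|_{cr}\leq6C$.
\end{proposition}

\begin{proof}
If $S=\Z$ and $x\in\Z$, then $\Delta_tf(x)$ is affine in $t$ between
consecutive integers. So in both cases the hypothesis holds for $x\in S$ and
all real $t>0$.

For $a<b$, let $\ell_{a,b}$ be the affine function equal to $f$ at $a$ and $b$.
We claim that
\begin{equation}\label{eq:chord}
|f-\ell_{a,b}|\leq\tfrac12C(b-a)\quad\text{on }[a,b].
\end{equation}
Put $r=f-\ell_{a,b}$ and $M=\max_{[a,b]}|r|$. If $M>0$, the maximum is attained
at some $c\in S\cap(a,b)$. Let $t=\min(c-a,b-c)$. One of the two numbers
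$r(c\pm t)$ is zero and the other has modulus at most $M$. Hence
$2M\leq M+Ct$, which proves \eqref{eq:chord}.

Fix $x_0\in\R$ and $h>0$, and take $a=x_0-h$, $b=x_0+h$. For $x>b$, apply
\eqref{eq:chord} to the interval $[a,x]$ at the point $b$. This gives
$|r(x)|\frac{b-a}{x-a}\leq\frac12C(x-a)$, that is,
$|r(x)|\leq C(|x-x_0|+h)^2/4h$. The case $x<a$ is symmetric, and $|r|\leq Ch$
on $[a,b]$. Therefore
$$
|r(x)|\leq C\Big(h+\frac{(x-x_0)^2}{2h}\Big)\quad\text{for all }x\in\R.
$$
Since $h$ can be arbitrarily large, $f(x)=o(x^2)$. In homogeneous form,
$$
|\widetilde f-\widetilde\ell_{a,b}|\leq P,\qquad
P(p,q)=C\Big(hq^2+\frac{(p-x_0q)^2}{2h}\Big).
$$

Now let $u=(p_1,q_1)$ and $v=(p_2,q_2)$, with $A=|u\wedge v|>0$. Choose
$$
N=q_1^2+q_2^2,\qquad x_0=(p_1q_1+p_2q_2)/N,\qquad h=A/N.
$$
Lagrange's identity gives $(p_1-x_0q_1)^2+(p_2-x_0q_2)^2=A^2/N$, so
$P(u)+P(v)=\frac32CA$. As $\widetilde\ell_{a,b}$ is a quadratic form,
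\eqref{eq:major} yields $|D_{\widetilde f}(u,v)|\leq6CA$.
\end{proof}

\begin{remark}\label{rmk:charts}
Zygmund fields are also defined by requiring the bound $|\Delta_t|\leq Ct$ for
both $V(x)$ and $x^2V(1/x)$, but only for $|x|\leq2$ and $t\leq1$. Finiteness
of \eqref{eq:cr} clearly implies this. Conversely, let $\phi$ be a Lipschitz
function supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. The identity
$$
\Delta_t(\phi V)(x)=\phi(x)\Delta_tV(x)+\sum_\pm\big(\phi(x\pm t)-\phi(x)\big)V(x\pm t)
$$
for $t\leq 1$, and boundedness of $\phi V$ for $t>1$, show that Proposition
\ref{prop:one} applies to $\phi V$. It applies in the same way to $(1-\phi)V$
in the chart $1/x$. Hence $\|V\|_{cr}<\infty$, and the two definitions agree.
\end{remark}

\section{The characterization of Zygmund fields by shears}

Let $V$ be a normalized Zygmund field. Proposition \ref{prop:one} with $S=\R$
gives $\|V\|_{cr}\leq6\|V\|_Z$. For a basis $u,v$ of $\Z^2$ we have
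$|u\wedge kv|=k$, so \eqref{eq:cr} implies \eqref{eq:fan} with $C=\|V\|_{cr}$.
By Lemma \ref{lem:dict},
\begin{equation}\label{eq:nec}
\|\dot s\|\leq\|V\|_{cr}<\infty .
\end{equation}
This is the necessity in Theorem 1. The following converse completes its proof.

\begin{theorem}\label{thm:main}
If $\dot s:\F\to\R$ satisfies $\|\dot s\|\leq C$, then $\dot s$ is the
infinitesimal shear function of a unique normalized continuous vector field
$V$, and $\|V\|_Z\leq\|V\|_{cr}\leq10C$.
\end{theorem}

We first bound the joint effect of all shears outside one fan. Only the case
$k=1$ of \eqref{eq:fan} is needed for this.

\begin{proposition}\label{prop:climb}
Let $F$ be homogeneous on $\Q^2$, with $F(1,0)=0$ and $|D_F(u,v)|\leq C$ for
all bases $u,v$ of $\Z^2$. Let $L:\R\to\R$ agree with $F(\cdot,1)$ at the
integers and be affine between them. Then
$$
|F(x,1)-L(x)|\leq C/2\quad\text{for all }x\in\Q.
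$$
\end{proposition}

\begin{proof}
Fix $n\in\Z$ and consider $x\in[n,n+1]$. After subtracting a quadratic form
$q(\lambda p+\mu q)$ from $F$, we may assume that $L=0$ on this interval.
Choose a sign and define, on primitive vectors only,
$$
G(p,q)=\tfrac12C(q^2-1)\pm F(p,q).
$$
The form $q^2$ contributes nothing to $D_G$, and the constant $-C/2$
contributes $C$. Thus $D_G(u,v)=C\pm D_F(u,v)\geq0$ for every basis $u,v$.

Call a basis $u,v$ \emph{rising} if
$$
G(u)\geq0,\qquad G(v)\geq0,\qquad G(u+v)\geq G(u)+G(v).
$$
The basis $u=(n,1)$, $v=(n+1,1)$ is rising, since $G(u)=G(v)=0$ and
$G(u+v)\geq-G(u-v)=C/2$. If $u,v$ is rising, then $G(u+v)\geq0$, and
$D_G(u+v,u)\geq0$ gives
$$
G(2u+v)\geq2G(u+v)+2G(u)-G(v)\geq G(u+v)+G(u).
$$
So $u,u+v$ is rising, and by symmetry so is $u+v,v$. Every reduced fraction
$p/q\in[n,n+1]$ is reached by repeatedly taking mediants. Hence $G(p,q)\geq0$
for both signs, and $|F(p/q,1)|=|F(p,q)|/q^2\leq C/2$.
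\end{proof}

To choose the fan we use Minkowski's theorem on linear forms
\cite[Chapter XXIV]{HW}: \emph{if two real linear forms on $\R^2$ have
determinant $\pm A$ with $A>0$, then there is a nonzero point of $\Z^2$ at
which both have modulus at most $\sqrt A$.}

\begin{proposition}\label{prop:mink}
If $F$ is homogeneous on $\Q^2$ and satisfies \eqref{eq:fan}, then
$$
|D_F(u,v)|\leq10C\,|u\wedge v|\quad\text{for all }u,v\in\Q^2.
$$
\end{proposition}

\begin{proof}
We may assume that $A=|u\wedge v|>0$. By Minkowski's theorem there is a nonzero
$w\in\Z^2$ with $|w\wedge u|\leq\sqrt A$ and $|w\wedge v|\leq\sqrt A$. Dividing
by a common factor, we take $w$ primitive. Hypothesis and conclusion are
unchanged by a change of coordinates in $SL_2(\Z)$, and by subtracting a
quadratic form from $F$. So we may assume that $w=(1,0)$ and $F(1,0)=0$. Then
$u=(p_1,q_1)$ and $v=(p_2,q_2)$ satisfy
$$
q_1^2\leq A,\qquad q_2^2\leq A.
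$$

Let $L$ be as in Proposition \ref{prop:climb}. By \eqref{eq:second} and
\eqref{eq:fan}, $|\Delta_kL(m)|\leq Ck$ for all integers $m$ and $k\geq1$.
Proposition \ref{prop:one} with $S=\Z$ gives
$|D_{\widetilde L}(u,v)|\leq6CA$. Proposition \ref{prop:climb} gives
$|F-\widetilde L|\leq\frac12Cq^2$ on $\Q^2$. By \eqref{eq:major},
\[
|D_F(u,v)|\leq6CA+2C(q_1^2+q_2^2)\leq10CA.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $F$ from Lemma \ref{lem:dict} and put $V(x)=F(x,1)$ for $x\in\Q$. It
remains to extend $V$ continuously. By Proposition \ref{prop:climb}, $V-L$ is
bounded, so $V$ is bounded on bounded sets. By Proposition \ref{prop:mink} and
\eqref{eq:second}, $|\Delta_tV(x+t)|\leq10Ct$ for rational $x$ and $t>0$. Hence
$$
|V(x+t)-V(x)|\leq\tfrac12|V(x+2t)-V(x)|+5Ct,
$$
and by iteration
$$
|V(x+t)-V(x)|\leq2^{-n}|V(x+2^nt)-V(x)|+5Cnt.
$$
For $t\leq1$ choose $n$ with $1\leq2^nt<2$. For $x$ in a bounded set we obtain
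a constant $K$ such that
\begin{equation}\label{eq:mod}
|V(x+t)-V(x)|\leq K\omega(t),\qquad\omega(t)=t\log(3/t).
\end{equation}
Thus $V$ extends continuously to $\R$. Moreover $V=L+O(1)=o(x^2)$ by
Proposition \ref{prop:one}. So $V$ is a normalized continuous vector field and
$\widetilde V$ extends $F$. Its infinitesimal shear function is $\dot s$ by
\eqref{eq:shear}. The inequality of Proposition \ref{prop:mink} passes to
$\R^2$ by continuity, so $\|V\|_{cr}\leq10C$. Uniqueness follows from Lemma
\ref{lem:dict} and the density of $\Q$.
\end{proof}

\begin{remark}
For $\dot s\equiv1$, Lemma \ref{lem:dict} gives
$V(x)=\frac12(x^2-x+1-q^{-2})$ at a reduced fraction $x=p/q$. So the constant
in Proposition \ref{prop:climb} is sharp, and bounded shears alone do not give
continuity. This function is essentially the discriminant one case of the sums
of quadratic polynomials studied by Zagier \cite{Za}.
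\end{remark}

\section{Series for the Hilbert transform and the Fourier coefficients}

Let $V$ be a normalized Zygmund field with infinitesimal shear function
$\dot s$. For $\E\subset\F$, let $V_\E$ be the normalized field on $\hat\Q$
whose shears are $\dot s$ on $\E$ and zero elsewhere. Let $I_e$ be the closed
arc which the edge $e$ separates from $T_0$. The normalized field $V_e$ with
shear one on $e$ and zero elsewhere is quadratic on $I_e$ and zero outside it.
For finite $\E$ we have $V_\E=\sum_{e\in\E}\dot s(e)V_e$. Call $\E$
\emph{rooted} if, with each edge, it contains all edges separating that edge
from $T_0$.

\begin{proposition}\label{prop:holder}
Let $\E_1\subset\E_2\subset\cdots$ be rooted sets with union $\F$. Then the
fields $V_{\E_n}$ extend continuously to $\hat\R$ and converge to $V$ in the
H\"older space $C^\alpha(\hat\R)$ for every $0<\alpha<1$.
\end{proposition}

\begin{proof}
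Let $\E$ be rooted. For each maximal arc $I_e$ with $e\notin\E$, let $P_e$ be
the quadratic polynomial which agrees with $V$ at the three vertices of the
triangle adjoining $e$ on the side of $T_0$. Replacing $V$ by $P_e$ on each
such arc keeps the shears on $\E$ and makes all others zero. The result is
therefore $V_\E$.

By the order three symmetry of $T_0$, it suffices to work on $[0,1]$, where
\eqref{eq:mod} holds with one constant $K$. If $I_e=[0,1]$, then $P_e=0$.
Otherwise let $I_e=[a,b]$, and let $c\in[0,1]$ be the third vertex. The largest
denominator $q$ among $a,b,c$ belongs to $a$ or $b$, so the distances between
these points are at least $q^{-2}\geq(b-a)^2$. By \eqref{eq:mod}, the three
difference quotients of $V$ at $a,b,c$ have modulus at most
$2K\log\frac3{b-a}$. Each of $P_e'(a)$ and $P_e'(b)$ is a signed sum of these
quotients. Hence $|P_e'|\leq6K\log\frac3{b-a}$ on $I_e$, and $P_e$ has modulus
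of continuity $6K\omega$ there.

Splitting an interval at endpoints of the maximal arcs, we see that $V_\E$ has
modulus of continuity $13K\omega$ on $[0,1]$, independently of $\E$. At each
rational point, $V_{\E_n}=V$ for large $n$. The convergence is therefore
uniform, and it holds in $C^\alpha$ because $\omega(t)=o(t^\alpha)$.
\end{proof}

Following \cite{Sa}, put $V_p=\frac12V_{\F_p}$. In a Farey chart with
$p=\infty$ this field is $L/2$ plus a quadratic polynomial, so it is Zygmund by
Proposition \ref{prop:one}. The Hilbert transform of a normalized field $W$ is
$$
HW(x)=-\frac1\pi\ \mathrm{p.v.}\!\int_\R\frac{x(x-1)}{\xi(\xi-1)(\xi-x)}\,W(\xi)\,d\xi .
$$
List the edges by their distance from $T_0$ in the dual tree, and list the
vertices by Farey order.

\begin{corollary}
With uniform convergence on compact subsets of $\R$,
$$
HV=\sum_{e\in\F}\dot s(e)HV_e=\sum_{p\in\hat\Q}HV_p,\qquad
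HV_p=\frac12\sum_{e\in\F_p}\dot s(e)HV_e .
$$
The same identities hold with $H$ replaced by any Fourier coefficient on the
unit circle.
\end{corollary}

\begin{proof}
The kernel of $H$ equals $\frac1{\xi-x}-\frac x{\xi-1}+\frac{x-1}\xi$ and is
$O(|\xi|^{-3})$, while a normalized $W$ is
$O(\|W\|_{C^\alpha}|\xi|^{2-\alpha})$ at infinity. So on compact sets $|HW|$ is
bounded by a multiple of $\|W\|_{C^\alpha}$. The same is clear for Fourier
coefficients. It thus suffices to prove the expansions of $V$ and $V_p$
themselves in $C^\alpha$.

Initial segments of the list of edges are rooted. Proposition
\ref{prop:holder}, applied to $V$ and to $V_p$, gives the two series over
edges. Next let $X$ be an initial segment of the list of vertices containing
$0,1,\infty$. The set $\E$ of edges with both ends in $X$, and the set $\E'$ of
edges with at least one end in $X$, are rooted. Since
$\sum_{p\in X}V_p=\frac12(V_\E+V_{\E'})$, the same proposition gives the series
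over vertices.
\end{proof}

The double series are those of \cite[Theorems 3 and 4]{Sa}, where the terms are
evaluated by elementary integration. The grouping into fans is regarded there
as necessary for convergence. The corollary shows that it can be omitted when
the edges are taken in the order above.

\end{document}
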